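# Ternary weak amenability and subhomogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A C\*-algebra, a ternary ring of operators or a JBW\*-triple is ternary weakly amenable if and only if it is subhomogeneous. Every subhomogeneous JB\*-triple is ternary weakly amenable. In particular, all commutative JB\*-triples have this property and no infinite-dimensional Cartan factor does. This settles the questions left open by Ho, Peralta and Russo. We also determine the von Neumann algebras all of whose triple derivations into the predual are inner.

## 1. Introduction

All spaces are complex unless stated otherwise. A JB\*-triple $E$ is *ternary weakly amenable* (TWA) if every bounded triple derivation $E\to E^*$ is inner. A JBW\*-triple $N$ is *normally TWA* if every normal triple derivation $N\to N_*$ is inner. The definitions are recalled in §2.

**Known results.** Ho, Peralta and Russo [HPR] proved the following.

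- Commutative C\*-algebras and finite-dimensional JB\*-triples are TWA.
- For infinite-dimensional $H$, the algebras $K(H)$ and $B(H)$ are neither TWA nor Jordan weakly amenable.
- Infinite-dimensional spin factors and infinite-dimensional rectangular Cartan factors of finite rank are not TWA.
- For commutative JB\*-triples, the inner derivations are norm dense.

They left open whether commutative JB\*-triples are TWA. They asked the same for Cartan factors of types II and III, and for rectangular factors of infinite rank [HPR, Problems 5.12, 5.13].

Pluta and Russo [PR] studied the normal property for von Neumann algebras. They showed that it fails for infinite algebras and, using work of Dykema and Kalton, for II$_1$ factors. They also showed that the closure of the inner derivations has codimension 0 for finite factors and separably acting finite algebras, and codimension 1 for infinite factors. Passage from $E^{**}$ to $E$ is studied in [NME]. To my knowledge, no characterization of TWA was known, even for C\*-algebras.

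**New results.** A *factor of* $E$ is a Cartan factor $C$ admitting a triple homomorphism $E\to C$ with weak\*-dense range. Let $d(E)$ be the supremum of the dimensions of the factors of $E$. Call $E$ *subhomogeneous* if $d(E)<\infty$. For C\*-algebras this has its usual meaning, by Lemma 2.

**Theorem A.** *If $d(E)=d<\infty$, every derivation $E\to E^*$ is a sum of $d$ elementary inner derivations. A real JB\*-triple with subhomogeneous complexification is also TWA. In particular, every real or complex commutative JB\*-triple is TWA.*

**Theorem B.** *Let $E$ be a C\*-algebra, a ternary ring of operators (TRO), or a JBW\*-triple. Then $E$ is TWA if and only if it is subhomogeneous. In particular, a Cartan factor is TWA if and only if it is finite-dimensional.*

**Theorem C.** *Let $M$ be a von Neumann algebra and $A$ a C\*-algebra.*

(a) *$M$ is normally TWA if and only if it is subhomogeneous.*

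(b) *The space of derivations $M\to M_*$, modulo the norm closure of the inner ones, is isomorphic to the space of skew-hermitian normal functionals on the centre of the properly infinite part of $M$.*

(c) *$A$ is Jordan weakly amenable if and only if it is subhomogeneous.*

(d) *The inner triple derivations $A\to A^*$ are norm dense if and only if all irreducible representations of $A$ are finite-dimensional.*

Parts (a) and (b) answer Problems 1–3 in the arXiv version of [PR]. For example, the finite type I algebra $\prod_n M_n$ is not normally TWA.

For arbitrary JB\*-triples we obtain a necessary condition (Proposition 6), but not a characterization. Section 7 shows that Theorem B is false in that generality.

## 2. Preliminaries

Identify a conjugate-linear map $\delta:E\to E^*$ with the form $B(a,x)=\delta(a)(x)$. With the module operations of [HPR], a *derivation* is a bounded form, conjugate-linear in $a$ and linear in $x$, such that
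$$B(\{a,b,c\},x)=B(a,\{b,c,x\})+\overline{B(b,\{a,x,c\})}+B(c,\{b,a,x\}).\tag{1}$$
It is *inner* if it is a finite sum of the *elementary* derivations
$$\delta(b,\varphi)(a,x)=\overline{\varphi\{b,x,a\}}-\varphi\{b,a,x\}\qquad(b\in E,\ \varphi\in E^*).\tag{2}$$
The map $\delta(\cdot,\cdot)$ is biadditive, and $\delta(\lambda b,\varphi)=\delta(b,\lambda\varphi)$ for $\lambda\in\mathbb C$. On a JBW\*-triple $N$, *normal* means separately weak\*-continuous, and in the definition of normal TWA we take $\varphi\in N_*$.

Inner products are linear in the first variable. If an inner product satisfies $(\{a,b,c\}|x)=(c|\{b,a,x\})$, then $B(a,x)=(x|Da)$ satisfies (1) exactly when $D$ is a linear triple derivation of $E$ into itself.

We use the following known facts.

**(F1)** Every derivation of $E$ extends uniquely to a normal derivation of $E^{**}$. Finite-dimensional JB\*-triples are TWA [HPR, Propositions 2.1, 5.1].

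**(F2)** The homomorphisms of $E$ into its factors separate points, and each factor of $E$ is isomorphic to a direct summand of $E^{**}$ [FR], [BCZ].

**(F3)** Every JBW\*-triple is an $\ell^\infty$-sum
$$\bigoplus_j (A_j\overline\otimes C_j)\ \oplus\ pV\ \oplus\ H(W,\alpha)$$
[Ho], [HN]. Here the $A_j$ are abelian von Neumann algebras and the $C_j$ are Cartan factors: rectangular, antisymmetric, symmetric, spin, or exceptional of dimension 16 or 27. The von Neumann algebras $V,W$ have no type I part, and $p\in V$ is a projection. The map $\alpha$ is an *involution* of $W$, meaning a linear \*-antiautomorphism with $\alpha^2=\mathrm{id}$. Its fixed-point space $H(W,\alpha)$ is a JBW\*-algebra with no type I part.

Call matrix units $(e_{ab})$ *$\alpha$-real* if $\alpha(e_{ab})=e_{ba}$. By the halving lemma [HS, 5.2.14], each nonzero projection in the summand $H(W,\alpha)$ has the form $q+sqs$, with $q$ a projection and $s$ a symmetry in $H(W,\alpha)$. Then $q,qs,sq,sqs$ are $\alpha$-real matrix units. Iteration gives:

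**(F4)** If $W\neq0$ in (F3), then $W$ contains a sequence of mutually orthogonal $\alpha$-real systems of matrix units whose sizes are any prescribed powers of 2.

**Lemma 1.** *If $E=E_1\oplus E_2$ is a direct sum of triples, every derivation vanishes on $E_1\times E_2$ and $E_2\times E_1$. TWA and normal TWA pass to direct summands. If $E$ is TWA, then $E^{**}$ is normally TWA.*

*Proof.* Take $a=b=c\in E_1$ and $x\in E_2$ in (1), and recall that every element of $E_1$ is a cube. This and symmetry give the first assertion. A derivation of $E_1$ extends by zero, and $\delta(b_1+b_2,\varphi)$ restricts to $\delta(b_1,\varphi|_{E_1})$. This gives the second. For the third, restrict a normal derivation to $E$ and use weak\*-density. ∎

**Lemma 2.** *Suppose that the homomorphisms of $E$ into Cartan factors of dimension at most $d$ separate points. Then $d(E)\le d$ and*
$$E^{**}=\bigoplus_{j=1}^m L^\infty(\Omega_j,\mu_j;C_j),\qquad \dim C_j\le d.\tag{3}$$

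*Proof.* There are finitely many Cartan factors of dimension at most $d$. So $E$ embeds in a finite sum of triples $\ell^\infty(I_j)\otimes C_j$, and $E^{**}$ embeds in the sum of the $\ell^\infty(I_j)^{**}\otimes C_j$. Thus $E^{**}$ satisfies the same hypothesis.

Finite-dimensional Cartan factors are simple, so $E^{**}$ contains none of dimension greater than $d$. An infinite-dimensional Cartan factor contains arbitrarily large finite-dimensional ones. So do nonzero summands $pV\supseteq pVp$ and, by (F4), $H(W,\alpha)$. Now apply (F3) and (F2). ∎

## 3. Proof of Theorem A

Let $N$ have the form on the right of (3), and let $(\Omega,\mu)$ be the disjoint union of its measure spaces. Write $C_s$ for the fibre at $s\in\Omega$ and $d_s$ for its dimension. Fix an inner product, with norm $|\cdot|$, and an orthonormal basis in each $C_j$. Let $e_i\in N$, for $1\le i\le d$, be the $i$-th basis vector where $i\le d_s$, and zero elsewhere.

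**Lemma 3.** *Every normal derivation $B$ of $N$ equals $\sum_{i=1}^d\delta(e_i,f_i)$ for some $f_i\in N_*$.*

*Proof.* By Lemma 1, $B(ga,x)=B(a,\bar gx)$ for indicator functions $g$, hence for all $g\in L^\infty(\mu)$. The functionals $g\mapsto B(e_i,ge_l)$ are normal. Therefore
$$B(a,x)=\int B_s(a(s),x(s))\,d\mu(s)$$
for an integrable field of sesquilinear forms $B_s$.

Apply (1) with $a,b,c$ among the $e_i$ and $x=ge_l$, where $g$ is an indicator. It follows that almost every $B_s$ is a derivation of $C_s$. By (F1), the real-linear map $(f_i)\mapsto\sum_i\delta(e_i,f_i)$ sends $(C_j^*)^d$ onto the derivations of $C_j$. Apply a fixed real-linear right inverse pointwise on each $\Omega_j$. ∎

Now let $d(E)=d<\infty$. By (F2) and Lemma 2, Lemma 3 applies to $N=E^{**}$. Given a derivation $B=\sum_i\delta(e_i,f_i)$, we must replace the $e_i$ by elements of $E$. We do this by a random choice. The inverse of the resulting matrix is estimated through distances between columns and hyperplanes, as in smoothed analysis (cf. [SST]).

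**The random elements.** Let $\nu$ be the finite measure $\sum_i\|f_i(s)\|\,d\mu(s)$. The natural map from $N$ to the $L^2(\nu)$-sections is weak\*-to-weak continuous. By the theorems of Goldstine and Mazur, each $e_i$ is an $L^2(\nu)$-limit of a bounded sequence in $E$. Hence there are uniformly bounded $u_{ni}\in E$ and measurable sets $S_n$ such that
$$\nu(S_n)\le4^{-n},\qquad \sum_{i=1}^d|u_{ni}(s)-e_i(s)|^2\le\tfrac14\quad(s\notin S_n).\tag{4}$$
Let $z_{nil}$ be independent and uniformly distributed in the complex unit disc. Put
$$b_l=\sum_{n\ge1}2^{-n}\sum_{i=1}^d z_{nil}u_{ni}\in E\qquad(1\le l\le d).$$
For $l\le d_s$, let $r_l(s)$ be the distance from $b_l(s)$ to the span of the $b_m(s)$ with $m\le d_s$ and $m\ne l$.

**The estimate.** Fix $s\notin S_n$ and condition on the variables defining the $b_m$, $m\neq l$. Choose a unit vector $w\in C_s$ orthogonal to that span. Then $r_l(s)\ge|(b_l(s)|w)|$. By (4), some $i$ satisfies $|(u_{ni}(s)|w)|\ge1/(2\sqrt d)$.

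For $z$ uniform in the disc and any $c\in\mathbb C$, we have $\mathbb E|c+z|^{-1}\le\mathbb E|z|^{-1}=2$. Integrating first in $z_{nil}$ therefore gives
$$\mathbb E\,r_l(s)^{-1}\le2^{n+2}\sqrt d.$$
Let $n(s)$ be the least $n$ with $s\notin S_n$. By (4), $\int2^{n(s)}d\nu<\infty$. By Tonelli's theorem, we can fix the $z_{nil}$ so that
$$\int\sum_{l\le d_s}r_l(s)^{-1}\,d\nu(s)<\infty.\tag{5}$$

**Change of basis.** For $\nu$-almost every $s$, the vectors $(b_l(s))_{l\le d_s}$ form a basis of $C_s$. Its coordinate functionals $\beta_{l,s}$ have norms $r_l(s)^{-1}$. At these points put
$$\varphi_l(s)=\sum_i\beta_{l,s}(e_i(s))\,f_i(s)\qquad(l\le d_s),$$
and put $\varphi_l(s)=0$ in all other cases. By (5), $\varphi_l$ is $\mu$-integrable, so $\varphi_l\in N_*=E^*$.

The $f_i$ vanish $\mu$-almost everywhere on any $\nu$-null set. So $\sum_l b_l(s)\otimes\varphi_l(s)=\sum_i e_i(s)\otimes f_i(s)$ for $\mu$-almost every $s$. Hence $B=\sum_{l=1}^d\delta(b_l,\varphi_l)$.

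**Real and commutative triples.** A derivation of a real triple extends sesquilinearly to a derivation of its complexification. On the real triple,
$$\operatorname{Re}\delta(b'+ib'',\varphi)=\delta(b',\operatorname{Re}\varphi)-\delta(b'',\operatorname{Im}\varphi).$$
So the derivation is inner if its extension is. Finally, commutativity passes to complexifications, and a commutative complex JB\*-triple embeds in some $C_0(\Lambda)$ (see [HPR, §6]). It therefore has $d(E)\le1$ by Lemma 2. ∎

## 4. Rectangular and spin factors

The next lemma is the familiar averaging construction of quasicentral elements.

**Lemma 4.** *Let $c_1,\dots,c_k$, $k\ge1$, be self-adjoint contractions in a von Neumann algebra, and let $P_0$ be a projection. Let $P_{r+1}$ be the join of $P_r$ and the range projections of the $c_lP_r$. Then $h=\sum_{r=0}^{R-1}P_r$ satisfies*
$$h\ge RP_0,\qquad\|[c_l,h]\|\le2,\qquad \operatorname{Tr}h\le(k+1)^R\operatorname{Tr}P_0.$$
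*Here $\operatorname{Tr}$ is the usual trace on $B(H)$, or the centre-valued trace of a finite algebra.*

*Proof.* Put $Q_r=P_r-P_{r-1}$, with $P_{-1}=0$. Then $(1-P_r)c_lP_r=Q_{r+1}c_lQ_r$. So $[c_l,h]=y-y^*$, where $y=\sum_{r<R}Q_{r+1}c_lQ_r$ is a contraction. The other claims follow from $P_r\ge P_0$ and $\operatorname{Tr}P_{r+1}\le(k+1)\operatorname{Tr}P_r$. ∎

Define $\operatorname{cost}(B)\in[1,\infty]$ as the infimum of $k+\sum_l\|\varphi_l\|$ over all representations $B=\sum_{l=1}^k\delta(b_l,\varphi_l)$ with $k\ge1$ and $\|b_l\|\le1$.

**Lemma 5.** *Each rectangular or spin factor $C$ has a normal derivation $B_C$ of norm at most 1 such that, for every positive integer $L$,*
$$\operatorname{cost}(B_C)<L\ \Longrightarrow\ \dim C\le(L+1)^{6L+2}.$$

*Proof.* **Rectangular factors.** Let $C=B(K,H)$. Transposing if necessary, assume $\dim K\ge\dim H$. Fix a unit vector $\xi\in K$ and put $B_C(a,x)=i(x\xi|a\xi)$. Expanding the triple products verifies (1).

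Suppose $B_C=\sum_{l\le k}\delta(b_l,\varphi_l)$ with $\|b_l\|\le1$ and $k+\sum\|\varphi_l\|<L$. Apply Lemma 4 on $H\oplus K$, with $R=3L+1$, $P_0$ the projection onto $\mathbb C\xi$, and
$$c_l=\begin{pmatrix}0&b_l\\ b_l^*&0\end{pmatrix}.$$
All $P_r$ are block diagonal, so $h=g\oplus h_0$. We have $\|b_lh_0-gb_l\|\le2$ and $(h_0\xi|\xi)=R$. The integer $m=\operatorname{Tr}g+\operatorname{Tr}h_0$ is at most $(L+1)^R$.

Assume $\dim K\ge(L+1)^R$. Choose a projection $q$ of rank $m$ on $K$ and put $h_1=h_0-q$. The finite-rank self-adjoint operators $h_1$ and $-g$ have the same trace. So there is a real matrix whose row sums and column sums are their respective eigenvalues. This gives finitely many real $\lambda_j$ and rank-one partial isometries $v_j\in C$ with
$$\sum_j\lambda_jv_j^*v_j=h_1,\qquad\sum_j\lambda_jv_jv_j^*=-g.$$
By (2), $\delta(b,\varphi)(v,v)=-i\operatorname{Im}\varphi(bv^*v+vv^*b)$. Consequently
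$$3L\le(h_1\xi|\xi)=\Big|\sum_j\lambda_jB_C(v_j,v_j)\Big|\le\sum_l\|\varphi_l\|\,\|b_lh_1-gb_l\|<3L.$$
This contradiction shows that $\dim K<(L+1)^R$, which gives the bound.

**Spin factors.** Here $C$ is a Hilbert space with a conjugation $\sharp$, and
$$\{a,b,c\}=(a|b)c+(c|b)a-(a|c^\sharp)b^\sharp.\tag{6}$$
The triple norm dominates the Hilbert norm. Let $J$ be the complexification of a direct sum of planar rotations by $\pi/2$ on $\{x:x^\sharp=x\}$, with one zero block if the dimension is odd. Then $e^{tJ}$ is a group of automorphisms, so $B_C(a,x)=(x|Ja)$ is a derivation of norm at most 1.

Suppose $B_C=\sum_{l\le k}\delta(b_l,\varphi_l)$ with $k<L$. Let $Y$ be the orthogonal complement of all $b_l$ and $b_l^\sharp$. For $v\in Y$ we have $\{b_l,v,v\}=(v|v)b_l$. So $B_C(v,v)$ is a constant multiple of $(v|v)$ on $Y$. Hence $Y$, which has codimension at most $2k$, meets one of $\ker(J\pm i)$ trivially. It follows that $\dim C\le4k+1$. ∎

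**Proposition 6.** *If a JB\*-triple $E$ is TWA, the dimensions of its rectangular and spin factors have a finite upper bound.*

*Proof.* By (F2) and Lemma 1, these factors are normally TWA. By Lemma 5 they are finite-dimensional. If their dimensions were unbounded, $E^{**}$ would have distinct summands $C_n$ among them with $\operatorname{cost}(B_{C_n})\ge4^n$.

The normal derivation $\bigoplus_n2^{-n}B_{C_n}$, extended by zero, equals some $\sum_{l\le k}\delta(b_l,\varphi_l)$ with $\|b_l\|\le1$. Restriction to $C_n$ gives $4^n\le k+2^n\sum_l\|\varphi_l\|$ for all $n$, which is impossible. ∎

**Proof of Theorem B for C\*-algebras and TROs.** The irreducible representations of the linking C\*-algebra give a separating family of homomorphisms of $E$ with weak\*-dense ranges in spaces $B(K,H)$. If $E$ is TWA, Proposition 6 and Lemma 2 show that it is subhomogeneous. The converse is Theorem A. ∎

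## 5. Proof of Theorem C

For $\varphi\in M_*$ write $(\varphi b)(y)=\varphi(by)$, $(b\varphi)(y)=\varphi(yb)$ and $[b,\varphi]=b\varphi-\varphi b$. Let $T$ be the space of normal tracial functionals. For skew-hermitian $\rho,\sigma\in M_*$, the form
$$B_{\rho,\sigma}(a,x)=\rho(a^*x)+\sigma(xa^*)$$
satisfies (1). By (2),
$$\delta(b,\varphi)=B_{\rho,\sigma},\quad\text{where}\quad 2\rho=(\varphi b)^*-\varphi b,\quad 2\sigma=(b\varphi)^*-b\varphi.\tag{7}$$
In (7) we have $2(\rho-\sigma)=[b,\varphi]+[b^*,\varphi^*]$.

Every derivation $M\to M_*$ is an inner one plus some $B_{\psi,-\psi}$. This is [PR, (3.1)], a consequence of the theorems of Johnson [J] and Haagerup [Haa]. So every such derivation has the form $B_{\rho,\sigma}$, and in particular is normal.

Let $A$ be a weak\*-dense C\*-subalgebra of $M$. Let $\mathcal I_A$ consist of the finite sums of $\delta(b,\varphi)$ with $b\in A$ and $\varphi\in M_*$. Let $[A,M_*]$ be the linear span of the corresponding commutators.

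**Lemma 7.** *If $\mathcal I_A$ contains every normal derivation of $M$, then $M_*=T+[A,M_*]$. This equality implies that $M$ is subhomogeneous.*

*Proof.* Let $\rho$ be skew-hermitian. By (7), $B_{\rho,0}=B_{\kappa,\lambda}$ with $\kappa-\lambda\in[A,M_*]$. Taking $a=1$ gives $\rho=\kappa+\lambda$. Substituting back shows that $\lambda\in T$. Thus $\rho=2\lambda+(\kappa-\lambda)\in T+[A,M_*]$.

Now assume the equality. Both $T$ and $[A,M_*]$ vanish at the unit of the properly infinite part, so $M$ is finite. Suppose it is not subhomogeneous. Then it has a type II part or type I$_n$ parts with $n$ unbounded. So there are nonzero projections $p_n$ whose centre-valued traces satisfy $\operatorname{Tr}p_n\le n^{-4^n}1$.

Choose normal states $\rho_n$ with $\rho_n(p_n)=1$, and write
$$\sum_n2^{-n}\rho_n=\tau+\sum_{l=1}^k[c_l,\varphi_l],$$
with $\tau\in T$ and self-adjoint contractions $c_l$. Evaluate at the element $h$ of Lemma 4, for $P_0=p_n$ and $R=4^n$. Since $\tau=\tau\circ\operatorname{Tr}$, we get
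$$2^n\le\|\tau\|\Big(\frac{k+1}{n}\Big)^{4^n}+2\sum_l\|\varphi_l\|.$$
This fails for large $n$. ∎

**Proof of (a).** One direction is Lemma 7 with $A=M$. Conversely, a subhomogeneous von Neumann algebra is a finite sum of algebras $L^\infty(\mu;M_n)$, so Lemma 3 applies.

**Proof of (c).** Take $M=A^{**}$. By [J] and [Haa], the bounded Jordan derivations $A\to A^*$ are the maps $a\mapsto[a,\psi]$ with $\psi\in A^*$. The elementary inner Jordan derivation determined by $b$ and $\varphi$ corresponds to $\psi=\pm\frac14[b,\varphi]$ [HPR, proof of Lemma 3.2].

So $A$ is Jordan weakly amenable exactly when $A^*=T+[A,A^*]$. By Lemma 7, this equality implies subhomogeneity. By Theorem A and Lemma 7, it also follows from subhomogeneity.

**Proof of (b) and (d).** Let $A$ again be any weak\*-dense C\*-subalgebra of $M$. Let $e$ be the unit and $Z_\infty$ the centre of the properly infinite part of $M$. Choose $v_1,v_2$ with $v_1^*v_1=v_2^*v_2=v_1v_1^*+v_2v_2^*=e$. For $B=B_{\rho,\sigma}$ and $z\in Z_\infty$, put
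$$\chi(B)(z)=2B(v_1,zv_1)+2B(v_2,zv_2)-3B(1,z)=(\rho-\sigma)(z).$$
Then $\chi$ is a bounded real-linear map onto the skew-hermitian normal functionals on $Z_\infty$. It vanishes on $\mathcal I_A$ by (7). We claim that $\ker\chi=\overline{\mathcal I_A}$.

Let $\chi(B)=0$, and write $B=B_{\kappa,\kappa}+B_{\lambda,-\lambda}$. The first term is $\delta(1,-\kappa)$. It is the norm limit of $\delta(u,-\kappa)$ as $u$ runs through an approximate unit of $A$.

The functional $\lambda$ vanishes on $Z_\infty$. Subtracting from it the tracial functional $\lambda\circ\operatorname{Tr}$ of the finite part does not change $B$. So we may assume that $\lambda$ vanishes on the centre of $M$. The centre is the annihilator of $[A,M_*]$, so $\lambda\in\overline{[A,M_*]}$ by the Hahn–Banach theorem.

Taking skew-hermitian parts, $\lambda$ is a limit of sums of commutators $[b,\varphi]$ with $b$ and $\varphi$ hermitian. For such pairs, (7) gives $B_{[b,\varphi],-[b,\varphi]}=\delta(b,2\varphi)$. This proves the claim.

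Taking $A=M$ gives (b). Taking $M=A^{**}$ shows that the inner derivations of $A$ are dense exactly when $A^{**}$ is finite. By [Ham], this holds exactly when all irreducible representations of $A$ are finite-dimensional. ∎

## 6. Theorem B for JBW\*-triples

Lemma 5 has no analogue for symmetric matrices (see Example 10). For symmetric and antisymmetric summands we instead find a non-subhomogeneous von Neumann algebra as a summand of the bidual.

Let
$$\mathcal R=\prod_{n\ge1}M_{k_n},\qquad M_{k_n}=\bigotimes_{\{0,1\}^n}M_2,\qquad k_n=2^{2^n}.$$
Let $t$ be coordinatewise transposition, and let $\mathcal R_0$ be the ideal of norm-null sequences.

**Lemma 8.** *There is a state $\omega$ on $\mathcal R$, vanishing on $\mathcal R_0$, such that $\|\omega\circ t-\omega\circ\Lambda\|\ge2/3$ for every normal completely positive contraction $\Lambda:\mathcal R\to\mathcal R$.*

The tree of tensor factors is borrowed from Koszmider [Ko], and the recursion is modelled on Kunen's use of independent families [Ku]. Step 1 is a form of the "universal NOT" bound [BHW]. No axiom beyond ZFC is used.

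*Proof.* Let $I=\{0,1\}^{\mathbb N}$. For $s\in I$, let $j_s:M_2\to\mathcal R$ be the unital embedding that uses the tensor factor $s|_n$ in the $n$-th coordinate. It commutes with transposition. For distinct $s$, the ranges commute modulo $\mathcal R_0$. All states below vanish on $\mathcal R_0$, and products are computed modulo $\mathcal R_0$.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. A *word on* $J\subseteq I$ is a finite product of elements $j_s(\sigma_i)$ with distinct $s\in J$. The empty word is 1. Call a state $\omega$ *$J$-central* if $\omega(yu)=\omega(uy)$ for all $y\in\mathcal R$, $s\in J$ and $u\in j_s(M_2)$.

The words on $J$ are orthonormal in the GNS space of a $J$-central state. By Bessel's inequality, for each $y$ only countably many of them satisfy $\omega(yw)\neq0$.

**Step 1: one map.** Let $\omega$ be $J$-central, let $s\in J$, and write $j=j_s$. For $\sigma\in\{\pm\sigma_1,\pm\sigma_2,\pm\sigma_3\}$ put
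$$\omega^\sigma(y)=\omega\big(y(1+j(\sigma))\big)=2\omega(pyp),\qquad p=\tfrac12(1+j(\sigma)).$$
This is a $(J\setminus\{s\})$-central state with $\omega^\sigma(j(\sigma))=1$.

Given a completely positive contraction $\Lambda$, define a functional on $M_2\otimes M_2$ by $F(x\otimes y)=\omega\big(\Lambda(j(x))\,j(y^t)\big)$. For $z=\sum_ax_a\otimes y_a$, centrality and complete positivity give
$$F(z^*z)=\sum_{a,b}\omega\big(j(y_a^t)^*\,\Lambda(j(x_a^*x_b))\,j(y_b^t)\big)\ge0.$$
Also $F(1)\le1$, and $\sum_i\sigma_i^t\otimes\sigma_i^t=2U-1\le1$, where $U$ is the flip. Hence
$$\frac16\sum_\sigma\omega^\sigma\big(\Lambda(j(\sigma^t))\big)=\frac13F\Big(\sum_{i=1}^3\sigma_i^t\otimes\sigma_i^t\Big)\le\frac13.$$
So for some $\sigma$, the self-adjoint contraction $x=j(\sigma^t)$ satisfies
$$\omega^\sigma(x^t-\Lambda(x))\ge2/3.$$

**Step 2: all maps.** Since $\mathcal R_*$ is separable, we can list the normal completely positive contractions as $(\Lambda_\gamma)_{\gamma<\mathfrak c}$, where $\mathfrak c=|I|$.

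We construct decreasing sets $J_\gamma\subseteq I$ and $J_\gamma$-central states $\omega_\gamma$ for $\gamma\le\mathfrak c$, and self-adjoint contractions $x_\gamma$ for $\gamma<\mathfrak c$. With $y_\beta=x_\beta^t-\Lambda_\beta(x_\beta)$, we require:

1. $|I\setminus J_\gamma|\le\max(|\gamma|,\aleph_0)$.
2. For all $\beta<\gamma$, we have $\omega_\gamma(y_\beta)\ge2/3$, and $\omega_\gamma(y_\beta w)=0$ for every nonempty word $w$ on $J_\gamma$.

Start with $J_0=I$, and let $\omega_0$ be a limit of the normalized matrix traces along a free ultrafilter.

Given stage $\gamma<\mathfrak c$, condition 1 lets us choose $s\in J_\gamma$. Step 1, applied to $\Lambda_\gamma$, gives $\omega_{\gamma+1}=\omega_\gamma^\sigma$ and $x_\gamma$. Obtain $J_{\gamma+1}$ from $J_\gamma\setminus\{s\}$ by deleting every index occurring in a word $w$ on that set with $\omega_{\gamma+1}(y_\gamma w)\ne0$. Only countably many indices are deleted, and condition 2 holds for $\beta=\gamma$.

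If $w$ is any word on $J_{\gamma+1}$, possibly empty, then $wj_s(\sigma)$ is, up to sign, a nonempty word on $J_\gamma$. So $\omega_{\gamma+1}(y_\beta w)=\omega_\gamma(y_\beta w)$ for $\beta<\gamma$. Thus condition 2 is preserved.

At a limit ordinal, intersect the earlier sets and take a weak\* cluster point of the net of earlier states. Centrality and both conditions persist. The state $\omega=\omega_{\mathfrak c}$ has the required property. ∎

**Proposition 9.** *Let $\alpha$ be an involution of a von Neumann algebra $W$. Suppose that $W$ contains mutually orthogonal $\alpha$-real systems of matrix units $(e^n_{ab})$ of sizes $k_n$, $n\ge1$. Then neither of the triples $N_\pm=\{x\in W:\alpha(x)=\pm x\}$ is TWA.*

*Proof.* The matrix units give a normal embedding $\iota:\mathcal R\to W$ with $\alpha\iota=\iota t$. Choose normal states $\rho_n$ on $W$ with $\rho_n(e^n_{11})=1$. Then
$$\Psi(x)=\big([\rho_n(e^n_{1a}xe^n_{b1})]_{a,b}\big)_n$$
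is a normal unital completely positive map $W\to\mathcal R$ with $\Psi\iota=\mathrm{id}$. Put $\theta=\omega\Psi$, with $\omega$ from Lemma 8. Extend $\theta$ and $\alpha$ normally to $W^{**}$.

*Claim: $\theta$ and $\theta\alpha$ differ on the centre of $W^{**}$.*

Suppose they agree there. Let $\mathcal G$ be the convex set of maps $\Gamma(x)=\sum_{i=1}^ma_i^*xa_i$ with $a_i\in W$ and $\sum a_i^*a_i\le1$. We show that $\theta\alpha$ lies in the norm closure of $\{\theta\Gamma:\Gamma\in\mathcal G\}$. This is a known type of approximation (cf. [M]), and we include its proof.

Let $x\in W^{**}$ be self-adjoint, let $z$ be its least central majorant, and let $\varepsilon>0$. By minimality of $z$, the spectral projection $p$ of $z-x$ for $[0,\varepsilon)$ has central support 1. So there are partial isometries $v_i\in W^{**}$ with $v_iv_i^*\le p$ and $\sum v_i^*v_i=1$. They satisfy $\sum v_i^*xv_i\ge z-\varepsilon$.

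Pass to finite subsums and apply Kaplansky's density theorem to columns. This gives
$$\sup_{\Gamma\in\mathcal G}\theta(\Gamma(x))\ge\theta(z)=\theta(\alpha(z))\ge\theta(\alpha(x)).$$
The Hahn–Banach theorem now gives the approximation.

Composing with $\iota$, we see that $\omega t=\theta\alpha\iota$ is a norm limit of functionals $\omega\circ(\Psi\Gamma\iota)$. Each $\Psi\Gamma\iota$ is a normal completely positive contraction of $\mathcal R$. This contradicts Lemma 8 and proves the claim.

Choose a central projection $e\in W^{**}$ with $\theta(e)>\theta(\alpha(e))$, and put $c=e(1-\alpha(e))$. Then $c\alpha(c)=0$ and $\theta(c)>0$.

The algebra $cW^{**}$ is not subhomogeneous. Indeed, let $q_n\in\mathcal R$ be the unit of $\prod_{m\ge n}M_{k_m}$. Since $\omega$ vanishes on $\mathcal R_0$, we have $\theta(\iota(q_n))=1$, so $c\,\iota(q_n)\ne0$. As $\iota(q_n)$ is the unit of a copy of $M_{k_n}$, the algebra $cW^{**}$ contains $M_{k_n}$ for every $n$.

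Finally, $N_\pm^{**}=\{x\in W^{**}:\alpha(x)=\pm x\}$. The map $y\mapsto y\pm\alpha(y)$ is a triple isomorphism of $cW^{**}$ onto the direct summand $(c+\alpha(c))N_\pm^{**}$. By Theorem C(a), this summand is not normally TWA. By Lemma 1, $N_\pm$ is not TWA. ∎

**End of the proof of Theorem B.** Let $N$ be a TWA JBW\*-triple, decomposed as in (F3). All its direct summands are TWA.

- The sum of $pV$ and the rectangular summands is a TRO. It is subhomogeneous by §4.
- The summand $H(W,\alpha)$ is zero, by (F4) and Proposition 9.
- The sum of the symmetric summands is the triple $N_+$ for $\bigoplus_j A_j\overline\otimes B(H_j)$ with matrix transposition. If the dimensions of the $H_j$ had no finite bound, the standard matrix units would satisfy the hypothesis of Proposition 9. So they have a finite bound. The same argument with $N_-$ handles the antisymmetric summands.
- On a spin summand $A_j\overline\otimes C_j$, the product is given by (6) with an $A_j$-valued inner product. Compose that inner product with a character of $A_j$, divide out null vectors, and complete. This gives a spin factor of $N$ containing $C_j$. By Proposition 6, these $C_j$ have bounded dimension.
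- The exceptional factors have dimension at most 27.

By Lemma 2, $N$ is subhomogeneous. The converse is Theorem A. A Cartan factor is a factor of itself, so it is subhomogeneous only when it is finite-dimensional. ∎

## 7. Limits of Theorem B

**Example 10.** *The $c_0$-sum $E$ of the triples $S_n$ of complex symmetric $n\times n$ matrices is TWA. It is not subhomogeneous, and its bidual is not TWA.*

By Lemma 1, a derivation of $E$ is a direct sum of derivations $B_n$ of $S_n$ with $\sum\|B_n\|<\infty$. The linear derivations of $S_n$ are the maps $x\mapsto hx+xh^t$ with $h^*=-h$. Using the trace inner product and diagonalizing, we get
$$B_n(a,x)=i\sum_r\lambda_r(x\xi_r|a\xi_r),$$
with real $\lambda_r$ and an orthonormal basis $(\xi_r)$ of $\mathbb C^n$.

Put $w_r=\bar\xi_r\xi_r^*\in S_n$ and $u_n=\sum_rw_r$. Evaluating $B_n(u_n,\sum_r\pm w_r)$ shows that $\sum|\lambda_r|\le\|B_n\|$. The functional $\varphi_n(y)=-\frac i2\sum_r\lambda_r\xi_r^ty\xi_r$ is invariant under transposition. So
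$$\varphi_n\{u_n,a,x\}=\varphi_n(u_na^*x)=-\tfrac12B_n(a,x),$$
and hence $B_n=\delta(u_n,\varphi_n)$ with $\|\varphi_n\|\le\|B_n\|$.

Choose positive $\varepsilon_n\to0$ with $\sum\|B_n\|/\varepsilon_n<\infty$. The given derivation is $\delta\big((\varepsilon_nu_n),(\varphi_n/\varepsilon_n)\big)$, so $E$ is TWA. Its bidual $\prod_n S_n$ is not TWA by Theorem B.

**Example 11.** *The $c_0$-sum of the real algebras $M_n(\mathbb R)$ is TWA.*

Complexifying and taking real parts in §5 shows that a derivation of $M_n(\mathbb R)$ is $B=B_{\kappa,\kappa}+B_{\lambda,-\lambda}$, where $\kappa,\lambda$ have real antisymmetric densities. By the normal form of antisymmetric matrices, there is a symmetric orthogonal $s$ with $s\lambda s=-\lambda$.

Evaluating $B(1,\cdot)$ and $B(s,\cdot)$ gives $\|\kappa\|,\|\lambda\|\le\|B\|$. By (7), $B=\delta(1,-\kappa)+\delta(s,s\lambda)$. Now rescale as in Example 10.

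The complexification of this algebra is not TWA, by Theorem B. So TWA need not pass from a real triple to its complexification, contrary to one implication of [HPR, Proposition 2.2]. That implication is not used in this paper.
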